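\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\widetilde}
\newcommand{\cc}{\nabla\times\nabla\times}

\title[Infinitely many solutions of a critical curl-curl system]{Infinitely many solutions of the critical curl-curl system of Lane--Emden type}
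\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system $\cc\bu=|\bv|^{q-2}\bv$, $\cc\bv=|\bu|^{p-2}\bu$ in $\R^3$, where $p,q>3$ and $1/p+1/q=1/3$. Arkoudis, Mederski and Szulkin recently found a ground state. We prove that at every point of this hyperbola there is a sequence of solutions whose energies tend to infinity. Previously this was known for $p=q=6$, where the conformal group can be used. Our solutions are azimuthal and consist of one positive and many negative bubbles. They are obtained by a linking argument for an integral system on the hyperbolic plane, which requires neither uniqueness nor nondegeneracy of the bubble.
\end{abstract}

\maketitle

\section{Introduction}

The critical Lane--Emden system
\begin{equation}\label{LE}
-\Delta u=|v|^{q-2}v,\qquad -\Delta v=|u|^{p-2}u\quad\text{in }\R^N,\qquad \frac1p+\frac1q=\frac{N-2}{N},
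\end{equation}
has a positive ground state \cite{Lions}, which is unique up to translations and dilations \cite{HV} and nondegenerate \cite{FKP}. Solutions of higher energy are harder to find. For $p=q$, Ding \cite{Ding} obtained infinitely many by using conformal symmetries, and del Pino, Musso, Pacard and Pistoia \cite{DMPP} constructed solutions in which a ring of negative bubbles surrounds a positive one. Conformal invariance is in general lost when $p\ne q$. In that case Clapp and Salda\~na \cite{CS} found $\lfloor N/4\rfloor$ nodal solutions. Guo, Kim, Pistoia and Yan \cite{GKPY} carried out the ring construction for $N\ge6$ on a part of the hyperbola, with a partial extension to $N=5$.

The subject of this paper is the vector counterpart of \eqref{LE},
\begin{equation}\label{system}
\begin{cases}
\cc\bu=|\bv|^{q-2}\bv,\\
\cc\bv=|\bu|^{p-2}\bu,\\
\bu\in L^p(\R^3,\R^3),\quad \bv\in L^q(\R^3,\R^3),
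\end{cases}
\end{equation}
with exponents
\begin{equation}\label{hyp}
p,q>3,\qquad \frac1p+\frac1q=\frac13 .
\end{equation}
Its energy is
\[
I(\bu,\bv)=\int_{\R^3}\langle\nabla\times\bu,\nabla\times\bv\rangle-\frac1p\int_{\R^3}|\bu|^p-\frac1q\int_{\R^3}|\bv|^q,
\]
which equals $\frac23\int_{\R^3}|\bu|^p$ at a solution. Arkoudis, Mederski and Szulkin \cite[Theorem 1.2]{AMS} proved that \eqref{system} has a nontrivial solution of least energy. They also showed that $\bu=\bv$ if $p=q=6$. The system then reduces to $\cc\bu=|\bu|^4\bu$, for which a ground state is due to Mederski and Szulkin \cite{MS}, and an unbounded sequence of energy levels to Gaczkowski, Mederski and Schino \cite{GMS}. The proof in \cite{GMS} uses a conformal action of $SO(2)\times SO(2)$, which is unavailable for $p\neq q$. We know of no multiplicity result for \eqref{system} with $p\ne q$.

Let $(r,\theta,z)$ be cylindrical coordinates. A field is \emph{azimuthal} if it has the form $U(z,r)e_\theta$. Our main result is the following.

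\begin{Th}\label{main}
Assume \eqref{hyp}. The least energy $c_{\rm az}$ of a nontrivial azimuthal solution of \eqref{system} is positive and attained. There are integers $k_n\to\infty$ and azimuthal solutions $(\bu_n,\bv_n)$ of class $C^2$ such that
\[
I(\bu_n,\bv_n)=(k_n+1)\,c_{\rm az}+o(1)\qquad\text{as }n\to\infty .
\]
Both $\bu_n\cdot e_\theta$ and $\bv_n\cdot e_\theta$ change sign, and $|\bu_n(\mathbf x)|+|\bv_n(\mathbf x)|\le C_n(1+|\mathbf x|)^{-2}$.

In particular, \eqref{system} has infinitely many solutions, no two of which are related by a Euclidean motion, a dilation or a change of sign.
\end{Th}

Together with \cite{AMS}, this shows that on the whole hyperbola the set of positive energy levels has a least element and is unbounded. We do not claim that every large integer occurs among the $k_n$, and we do not decide whether the ground state of \cite{AMS} is azimuthal.

We now describe the proof and its sources. Azimuthal fields were used for curl-curl problems in \cite{ABDF}. They turn \eqref{system} into a subcritical problem on the hyperbolic plane; see \cite{CFMS} and \cite{Med} for related reductions. When $p\ne q$, this problem is invariant under translations along the axis and dilations, but not under hyperbolic rotations. The pattern of one positive and $k$ negative bubbles comes from \cite{DMPP,GKPY}, and the use of $k$ as a large parameter from \cite{WY}. In contrast with these papers, no symmetry permutes our bubbles, and we do not know whether a bubble is unique or nondegenerate. We therefore let each profile range over a finite-dimensional manifold; see \cite{AW} for degenerate multibump solutions in a periodic setting. We then argue topologically in the spirit of Bahri and Coron \cite{BC}, exploiting that the attraction among many bubbles of equal sign eventually dominates. The main new ingredient is a virial inequality, uniform in $k$, which controls the deformation (Proposition \ref{virial}).

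Section \ref{sec:setting} contains the reduction to the hyperbolic plane and the construction of the profiles. Sums of arbitrarily many bubbles are studied in Section \ref{sec:multi}. Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{Functional setting and preliminaries}\label{sec:setting}

We write $\lesssim$ for inequality up to a constant, $\asymp$ for two-sided comparability, $|\cdot|_t$ for the $L^t$-norm, and $q'=q/(q-1)$.

\subsection{The system on the hyperbolic plane}
Let $\HH=\{x=(z,r):r>0\}$ be the hyperbolic plane, with distance $d$ given by
\[
\cosh d(x,x')=1+\frac{|x-x'|^2}{2rr'} .
\]
Integrals over $\HH$ are taken with respect to $r^{-2}dz\,dr$. A ball of radius $\rho$ has area $\lesssim e^\rho$. The product $(z,r)(z',r')=(z+rz',rr')$ makes $\HH$ a group with identity $o=(0,1)$. Left multiplications are isometries, and we call them \emph{translations}.

To functions $u,v$ on $\HH$ we associate
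\begin{equation}\label{ansatz}
\bu=r^{-3/p}u\,e_\theta,\qquad \bv=r^{-3/q}v\,e_\theta .
\end{equation}
Then $|\bu|_p^p=2\pi|u|_p^p$ and $|\bv|_q^q=2\pi|v|_q^q$. These fields are divergence-free, so $\cc$ acts on them as $-\Delta$. The Newtonian potential of $U e_\theta$ is
$e_\theta\iint (rr')^{-1/2}G(d(x,x'))U(x')\,r'dz'dr'$, where
\[
G(d)=\frac1{4\pi}\int_0^{2\pi}\frac{\cos\theta\,d\theta}{(2\cosh d-2\cos\theta)^{1/2}}
=\frac1{4\pi}\int_0^{2\pi}\frac{\sin^2\theta\,d\theta}{(2\cosh d-2\cos\theta)^{3/2}} .
\]
The second formula gives
\begin{equation}\label{G}
G\asymp e^{-3d/2}\Big(1+\log^+\frac1d\Big),\qquad \Big|\frac{G'}G\Big|\le\frac32\coth\frac d2,\qquad \lim_{d\to\infty}\frac{G'}G=-\frac32 .
\end{equation}
Put
\[
\gamma=\frac3p-\frac12=\frac12-\frac3q,\qquad \alpha=\frac32-|\gamma|>1,\qquad K(x,x')=\Big(\frac r{r'}\Big)^\gamma G(d(x,x')).
\]
For fields \eqref{ansatz}, system \eqref{system} is then equivalent to $u=K(|v|^{q-2}v)$, $v=K^*(|u|^{p-2}u)$ with $(u,v)\in L^p\times L^q$. The kernel $K$ is translation invariant.

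For $\omega\in\R$, identified with $(\omega,0)$, let $D_\omega=(x-\omega)\cdot\nabla_x$. This field generates a one-parameter group of translations, and direct differentiation yields
\begin{equation}\label{DK}
D_\omega\log K(x,x')=\gamma+\frac{G'(d)}{G(d)}\tanh\frac d2\,\Big(\frac{2(x-\omega)\cdot(x-x')}{|x-x'|^2}-1\Big).
\end{equation}
For the kernel of $K^*$, replace $\gamma$ by $-\gamma$.

It is convenient to regard a pair $w=(u,v)$ as a single function on two copies of $\HH$. Let $s$ be the function equal to $p$ on the first copy and to $q$ on the second. Integrals, and the $L^2$ pairing $\langle\cdot,\cdot\rangle$, then extend over both copies. Set
\[
N(w)=|w|^{s-2}w,\qquad H(w)=\frac{|w|^s}s,\qquad \cK(g,f)=(Kf,K^*g).
\]
The components of $F=N(w)$ are always denoted by $(g,f)$. The system becomes
\begin{equation}\label{eq}
w=\cK N(w),
\end{equation}
and the energy of the corresponding solution of \eqref{system} is $2\pi\cE(w)$, where
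\[
\cE(w)=\tfrac12\langle N(w),w\rangle-\int H(w).
\]

Decay will be measured by $\Gamma(x,x')=(r/r')^\gamma e^{-3d(x,x')/2}$. Since $|\log(r/r')|\le d$,
\begin{equation}\label{Gam}
e^{-2d}\le\Gamma\le e^{-\alpha d},\qquad \Gamma(x,x')\Gamma(x',x)=e^{-3d},\qquad \Gamma(x,\zeta)\Gamma(\zeta,x')\le\Gamma(x,x').
\end{equation}
The two sides of the last inequality are comparable when $d(x,\zeta)+d(\zeta,x')-d(x,x')$ is bounded. Put $\Gamma_\xi=(\Gamma(\cdot,\xi),\Gamma(\xi,\cdot))$ and $\Gamma^+(\xi,\zeta)=\Gamma(\xi,\zeta)+\Gamma(\zeta,\xi)$. By \eqref{Gam},
\begin{equation}\label{harnack}
\Gamma_\zeta\le\Gamma^+(\xi,\zeta)\,e^{3d(\cdot,\xi)}\,\Gamma_\xi .
\end{equation}
Let $\cX$ be the Banach space of continuous $w$ with $\sup|w|/\Gamma_o<\infty$. Fix
\[
0<\kappa<\min\{1,\,2p-6,\,2q-6\},\qquad \sigma=\kappa/12 .
\]

\begin{Lem}\label{kernel}
{\rm(a)} $\cK$ is symmetric and bounded from $L^{t_1}$ to $L^{t_2}$ for $1<t_1\le t_2\le\infty$. It maps bounded sets of $L^{t_1}$ to equicontinuous sets, whose elements vanish at infinity if $t_1<\infty$.

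{\rm(b)} $\int\Gamma_\xi^{s}\,e^{(3+\kappa)d(\cdot,\xi)}\le C$.

{\rm(c)} $\cK\big(\Gamma_\xi^{t(s-1-\sigma)}\big)\le C\,\Gamma_\xi^t$ for $0\le t\le1$.

{\rm(d)} If the points $\xi_l$ have mutual distances at least $1$, then $\sum_le^{-t d(x,\xi_l)}\le C_t$ for $t>1$. For $0\le\eps\le\sigma(\alpha-1)/8$,
\[
\sum_le^{\eps d(x,\xi_l)}\Gamma^+(x,\xi_l)\lesssim\Big(\sum_l\Gamma^+(x,\xi_l)\Big)^{1-\sigma/4}.
\]
\end{Lem}

\begin{proof}
(a) By \eqref{G} and $\alpha>1$, the rows and columns of $K$ are bounded in every $L^t$, $1\le t<\infty$, and depend continuously on the point. Apply Schur's test and H\"older's inequality.

(b) Take $\xi=o$ and write $\langle x\rangle^2=1+|x|^2$. Then $e^{d(x,o)}\asymp\langle x\rangle^2/r$ and $\Gamma(o,x)\asymp r^{1+3/q}\langle x\rangle^{-3}$. The integral over the second copy is comparable to $\iint r^{q-2-\kappa}\langle x\rangle^{6-3q+2\kappa}dz\,dr$, which is finite. For the first copy, replace $q$ by $p$.

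(c) Let $t=1$. Powers of $\Gamma_\xi$ vary by bounded factors on unit balls, so we may replace $K$ by $\Gamma$. By \eqref{Gam},
\[
\int\Gamma(x,x')\Gamma(\xi,x')^{q-1-\sigma}\le\Gamma(x,\xi)\int\Gamma(\xi,x')^q e^{(3+2\sigma)d(x',\xi)}\lesssim\Gamma(x,\xi).
\]
The other component is treated in the same way. For $t<1$ use $\cK(h^t)\le(\cK h)^t(\cK1)^{1-t}$.

(d) The first bound follows from the growth of the area. The second follows from the first, with $t=(\alpha+1)/2$, by H\"older's inequality.
\end{proof}

By (c), if $|F|\lesssim\Gamma_\xi^{s-1}$ and $F=0$ on $B(\xi,\rho)$, then $|\cK F|\lesssim e^{-\sigma\rho}\Gamma_\xi$. Consequently:
\begin{equation}\label{tail}
\text{if $|F_n|\le C\Gamma_o^{s-1}$ and $F_n\to F$ locally uniformly, then $\cK F_n\to\cK F$ in $\cX$.}
\end{equation}

\subsection{Azimuthal ground states}
For $f\in L^{q'}(\HH)$ let
\[
J(f)=\frac1{q'}|f|_{q'}^{q'}-\frac1p|Kf|_p^p,\qquad
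M=\inf_{f\ne0}\max_{t>0}J(tf)=\frac23\inf_{f\ne0}\Big(\frac{|f|_{q'}}{|Kf|_p}\Big)^{3/2}>0 .
\]
Critical points of $J$ correspond to solutions of \eqref{eq} through $f=|v|^{q-2}v$ and $u=Kf$, and then $J(f)=\cE(w)=\frac23|f|_{q'}^{q'}$. Thus every nontrivial solution has $\cE\ge M$.

For $w\in\cX$ with $u>0$, define $\beta(w)=(\bar z,\bar r)$, where $\bar z$ and $\log\bar r$ are the averages of $z$ and $\log r$ with respect to the weight $u^p$. These averages exist by Lemma \ref{kernel}(b), and $\beta(w(\xi^{-1}\cdot))=\xi\beta(w)$. Let $\cG$ be the set of positive solutions $W$ of \eqref{eq} with $\cE(W)=M$ and $\beta(W)=o$.

\begin{Lem}\label{ground}
Every solution $w\in L^p\times L^q$ of \eqref{eq} belongs to $\cX$. The set $\cG$ is nonempty and compact in $\cX$, and $W\asymp\Gamma_o$ uniformly for $W\in\cG$.
\end{Lem}

\begin{proof}
Fix $0<t<\alpha-1$. The function $h_\delta=e^{-td(\cdot,o)}+\delta$ satisfies $\cK h_\delta\le Ch_\delta$ with $C$ independent of $\delta>0$. A solution $w$ vanishes at infinity by Lemma \ref{kernel}(a), so $C|w|^{s-2}\le\frac12$ outside a ball. Hence $|w/h_\delta|_\infty\le C'+\frac12|w/h_\delta|_\infty$. Letting $\delta\to0$, we obtain $|w|\lesssim\Gamma_o^{t/2}$. Each application of Lemma \ref{kernel}(c) multiplies the exponent by a fixed factor larger than $1$, until it reaches $1$. Thus $w\in\cX$. The bound is uniform on sets of solutions that are compact in $L^p\times L^q$.

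Since $K>0$, there is a nonnegative minimizing sequence for $M$. Ekeland's principle gives a bounded sequence with $J(f_n)\to M$, $J'(f_n)\to0$ and $|f_n^-|_{q'}\to0$. Let $u_n=Kf_n$. As $|u_n|_p^p\le|u_n|_\infty^{p-q'}|u_n|_{q'}^{q'}$, after translations we have $|u_n(o)|\ge c>0$. Along a subsequence, $f_n\rightharpoonup f\ge0$ and $u_n\to u=Kf$ pointwise, so $f\neq0$. Also $K^*(|u_n|^{p-2}u_n)\to v=K^*(u^{p-1})$ pointwise. Since $J'(f_n)\to0$, a further subsequence satisfies $f_n\to v^{q-1}$ a.e. Hence $(u,v)$ is a positive solution, and
\[
M\le\tfrac23|f|_{q'}^{q'}\le\lim\tfrac23|f_n|_{q'}^{q'}=M .
\]
Thus $f_n\to f$ strongly, and a translate of $(u,v)$ lies in $\cG$.

The same argument applies to any sequence in $\cG$. The translations converge because $\beta$ is fixed, and convergence holds in $\cX$ by the uniform decay and \eqref{tail}. Finally, $W=\cK N(W)\gtrsim\Gamma_o$ because $K\gtrsim\Gamma$ and $W>0$.
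\end{proof}

In particular $c_{\rm az}=2\pi M$, and this value is attained.

\subsection{A manifold of profiles}
We remove the possible degeneracy of the ground states by a finite-rank modification of $\cK$. Fix $0\le Z_0\in C_0^\infty(\HH)$ with $Z_0\ne0$, and a sequence $Z_1,Z_2,\dots\in C_0^\infty(\HH)$ that is dense in $L^q$. For $f>0$ let $y_i(f)=\int Z_if/\int Z_0f$. Given an integer $n_0$, a point $\xi\in\HH$ and $y\in\R^{n_0}$, put
\[
Z_i^{\xi,y}=(Z_i-y_iZ_0)(\xi^{-1}\cdot),\qquad
P_{\xi,y}(g,f)=\Big(0,\ \sum_{i=1}^{n_0}Z_i^{\xi,y}\int Z_i^{\xi,y}f\Big).
\]
We consider pairs $m=(y,W)\in\R^{n_0}\times\cX$ that solve
\begin{equation}\label{profile}
W=(\cK-P_{o,y})N(W),
\end{equation}
and we write $\psi(m)=\cE(W)$. Each $W\in\cG$ gives such a pair, with $y=y(f)$. These pairs form a compact set $\widehat\cG$.

Suppose that $w=(\cK-P)F$, where $F=N(w)$ and the symmetric operator $P$ depends on a parameter. Denoting the derivative by a dot, we have
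\begin{equation}\label{dE}
\dot\cE=\tfrac12\big(\langle\dot F,w\rangle-\langle F,\dot w\rangle\big)=\tfrac12\langle\dot PF,F\rangle .
\end{equation}

\begin{Lem}\label{profiles}
For large $n_0$, the solutions of \eqref{profile} with $\beta(W)=o$ form a finite-dimensional analytic manifold near $\widehat\cG$. In this manifold $\widehat\cG$ has a compact neighborhood $Y$ such that, uniformly for $m=(y,W)\in Y$:

{\rm(a)} $W\asymp\Gamma_o$, and $\xi\mapsto W(\xi^{-1}\cdot)\in\cX$ is of class $C^1$, with bounded derivative at $o$.

{\rm(b)} $\Id-(\cK-P_{o,y})N'(W)$ is invertible on $L^2$.

{\rm(c)} With $f$ the second component of $N(W)$, the map $(\xi,m')\mapsto\big(\int Z_i^{\xi,y'}f\big)_{i\le n_0}$, $m'=(y',W')$, has invertible differential at $(o,m)$.

{\rm(d)} $\psi(m)\ge M$. The conditions $\psi(m)=M$, $m\in\widehat\cG$ and $P_{o,y}N(W)=0$ are equivalent. In particular, $\psi>M$ on $\partial Y$.
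\end{Lem}

\begin{proof}
Let $m\in\widehat\cG$. The operator $(\cK-P_{o,y})N'(W)$ is compact on $L^2$, and its square is compact on $\cX$ by \eqref{tail}. Hence the operator in (b) is Fredholm of index zero on both spaces. An element $\phi=(\phi_1,\phi_2)$ of its kernel in $L^2$ is bounded. Lemma \ref{kernel}(c) gives first $|\phi|\lesssim\Gamma_o^{1/2}$ and then, by iteration, $\phi\in\cX$.

Put $h=(q-1)v^{q-2}\phi_2$. Then $|h|\lesssim f$, $\phi_1=Kh$, and
\[
J''(f)[h,h']+\sum_{i=1}^{n_0}\int Z_i^{o,y}h\int Z_i^{o,y}h'=0\qquad\text{whenever }|h'|\lesssim f .
\]
Taking $h'=f$, we get $J''(f)[h,f]=0$. Since $f$ minimizes $\max_tJ(t\,\cdot)$, this implies $J''(f)[h,h]\ge0$. Taking $h'=h$, we conclude that $\int Z_i^{o,y}h=0$ for $i\le n_0$ and that $\phi=\cK N'(W)\phi$.

Suppose that nonzero $\phi$ exist for arbitrarily large $n_0$. After normalizing, the compactness of $\cG$ and \eqref{tail} give $W\in\cG$ and $\phi\ne0$ for which these relations hold for all $i$. Then $h$ is a multiple of $f$. As $J''(f)[f,f]<0$, we get $h=0$ and $\phi=0$, a contradiction. So for large $n_0$ the operator in (b) is invertible, on $L^2$ and on $\cX$, for all $m\in\widehat\cG$.

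On the open subset of $\cX$ where $W\asymp\Gamma_o$, the maps $\cK N$, $\cE$ and $\beta$ are analytic, by the binomial series. By the implicit function theorem, the solutions of \eqref{profile} form an analytic manifold near $\widehat\cG$, with local coordinates $y$. The translate $W(\xi^{-1}\cdot)$ solves \eqref{profile} with $P_{\xi,y}$ in place of $P_{o,y}$, and it is continuous in $\xi$ by \eqref{tail}. The implicit function theorem therefore also gives (a).

For $W\in\cG$, the pairs $(y(f(\xi\,\cdot)),W(\xi\,\cdot))$ form a $C^1$ surface in this manifold, on which $\beta=\xi^{-1}$. Thus $\{\beta=o\}$ is a submanifold of codimension two, transversal to that surface. Since
\[
\int Z_i^{\xi,y'}f=\big(y_i(f(\xi\,\cdot))-y_i'\big)\int Z_0f(\xi\,\cdot),
\]
property (c) holds on $\widehat\cG$. Properties (a)--(c) persist on a neighborhood.

For (d), let $F=N(W)$ and $P=P_{o,y}$. By \eqref{profile}, $u=Kf$ and $|u|_p^p=|v|_q^q+\langle PF,F\rangle$. Hence $t=1$ is the unique positive critical point of $J(tf)+\frac{t^2}2\langle PF,F\rangle$, and
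\[
\psi(m)=\max_{t>0}\Big(J(tf)+\frac{t^2}2\langle PF,F\rangle\Big)\ge M .
\]
Equality forces $PF=0$ and $m\in\widehat\cG$. Conversely, if $PF=0$, then $m$ is a critical point of $\psi$ by \eqref{dE}. By the \L ojasiewicz gradient inequality \cite{Loj}, an analytic function is locally constant on its critical set. So $\psi(m)=M$ at all critical points close to $\widehat\cG$.
\end{proof}

\section{Multi-bubble analysis}\label{sec:multi}

\emph{In this section constants do not depend on $k$, unless this is indicated.}

A \emph{configuration} is a point $a=(\xi_l,m_l)_{l=0}^k$ of $(\HH\times Y)^{k+1}$, where $k\ge1$ and $m_l=(y^{(l)},W^{(l)})$. We fix a Riemannian metric near $Y$ and use the product metric. The bubbles of $a$ are
\[
W_0=W^{(0)}(\xi_0^{-1}\cdot),\qquad W_l=-W^{(l)}(\xi_l^{-1}\cdot)\quad(1\le l\le k).
\]
Write
\begin{gather*}
F_l=N(W_l),\qquad P_l=P_{\xi_l,y^{(l)}},\qquad Z_{l,i}=Z_i^{\xi_l,y^{(l)}},\qquad \Gamma_l=\Gamma_{\xi_l},\\
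d_l=d(\cdot,\xi_l),\qquad d_{jl}=d(\xi_j,\xi_l).
\end{gather*}
The \emph{core} of the $l$-th bubble is a ball of fixed radius about $\xi_l$ containing the supports of the $Z_{l,i}$. By \eqref{harnack} and Lemma \ref{kernel}(b),(c),
\[
I_{jl}:=\langle\cK|F_j|,|F_l|\rangle\asymp\Gamma^+(\xi_j,\xi_l).
\]
Define the repulsion, the attraction, and the total and individual interactions by
\[
R=\sum_{l\ge1}I_{0l},\qquad A=\sum_{1\le j<l}I_{jl},\qquad T=R+A,\qquad T_l=\sum_{j\ne l}I_{jl}.
\]
We assume that $T\le\tau_0$, where $\tau_0$ is a small constant which will be decreased finitely many times. In particular, $d_{jl}\ge\frac12\log(1/T)-C$ is large for $j\ne l$. On the $l$-th core, $\Gamma_j\lesssim I_{jl}$ and $|F_j|\lesssim I_{jl}^2$.

Let $\eps>0$ be a small constant, fixed before $\tau_0$. A \emph{weight} is a bounded function $\Theta:\HH\to[1,\infty)$ with $\Theta(x)\le e^{\eps d(x,x')}\Theta(x')$. Put
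\begin{gather*}
\Theta_l=\Theta(\xi_l),\qquad \cR_\Theta=\sum_l\Theta_lT_l^{1+\sigma},\\
\wt\Gamma_l=e^{\eps d_l}\Gamma_l,\qquad \Sigma=\sum_l\wt\Gamma_l,\qquad S=\Sigma-\max_l\wt\Gamma_l .
\end{gather*}
Then $\cR_1\lesssim T^{1+\sigma}$, $\Theta_l\Gamma_l\le\Theta\wt\Gamma_l$, and $\Sigma\le C$ by Lemma \ref{kernel}(d).

\begin{Lem}\label{overlap}
For every weight, $\int\Theta\,\Sigma^{s-2}S^2\lesssim\cR_\Theta$.
\end{Lem}

\begin{proof}
Let $\wt T_l=\sum_{j\ne l}e^{\eps d_{jl}}\Gamma^+(\xi_j,\xi_l)$. By Lemma \ref{kernel}(d), $\wt T_l^{1+2\sigma}\lesssim T_l^{1+\sigma}$. Define $\rho_l$ by $e^{-3\rho_l}=\wt T_l$. Since $\wt T_l\ge e^{-3d_{jl}/2}$, the balls $B_l=B(\xi_l,\rho_l)$ are disjoint. For small $\eps$, Lemma \ref{kernel}(b) gives
\begin{equation}\label{ball}
\int\Theta\,\wt\Gamma_l^s\,(\wt T_le^{3d_l})^{1+2\sigma}\lesssim\Theta_lT_l^{1+\sigma}.
\end{equation}
On $B_l$ we have $\wt T_le^{3d_l}\le1$, and $\sum_{j\ne l}\wt\Gamma_j\le\wt T_le^{3d_l}\wt\Gamma_l$ by \eqref{harnack}. So the integral of $\Theta\Sigma^{s-2}S^2$ over $B_l$ is bounded by a multiple of \eqref{ball}.

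Let $h=\wt\Gamma_l$ on each shell $\{\rho_l-2<d_l<\rho_l\}$, and $h=0$ elsewhere. By \eqref{ball}, $\int\Theta h^s\lesssim\cR_\Theta$. If $x$ lies outside all the balls, the geodesic from $\xi_l$ to $x$ crosses the $l$-th shell. Integrating over a unit ball about the crossing point and summing over $l$, we obtain
\[
\Sigma(x)\lesssim\int e^{-(\alpha-\eps)d(x,x')}h(x').
\]
By Schur's test, the integral of $\Theta\Sigma^s$ outside the balls is $\lesssim\int\Theta h^s$.
\end{proof}

\subsection{Reduction to finite dimensions}
Put $\bar w=\sum W_l$, $\bar F=\sum F_l$, $\cL=\cK-\sum P_l$ and $\|\phi\|=|\phi|_2+|\phi|_\infty$.

\begin{Prop}\label{reduction}
There is $\delta_0>0$ such that, for $T\le\tau_0$, the equation $w=\cL N(w)$ has a unique solution $w_a=\bar w+\phi$ with $\|\phi\|\le\delta_0$. It is of class $C^1$ in $a$, and for every weight
\begin{equation}\label{phi}
\|\phi\|\lesssim T^{1/2},\qquad\int\Theta\phi^2\lesssim\cR_\Theta .
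\end{equation}
Let $\Psi(a)=\cE(w_a)$, $N(w_a)=(g,f)$ and $\bc=\big(\int Z_{l,i}f\big)_{l,i}$. Then $|\nabla\Psi|\asymp|\bc|$. In particular, critical points of $\Psi$ give solutions of \eqref{eq}.
\end{Prop}

\begin{proof}
We first show that $\mathcal A=\Id-\cL N'(\bar w)$ has a uniformly bounded inverse on $L^2$. With $V=N'(\bar w)^{1/2}$, it suffices to prove this for $\Id-V\cL V$.

Let $V_l=N'(W_l)^{1/2}$. By Lemma \ref{kernel}(d), $V$ is uniformly as close as we wish to $V^\circ=\sum_l1_{B(\xi_l,\rho)}V_l$, if $\rho$ is large and then $\tau_0$ is small. Decompose $V^\circ\cL V^\circ$ into blocks corresponding to these balls. The off-diagonal part has small norm by Schur's test, because the balls are far apart. The $l$-th diagonal block is close to $V_l(\cK-P_l)V_l$, and $\Id-V_l(\cK-P_l)V_l$ is uniformly invertible by Lemma \ref{profiles}(b). This proves the claim.

Since $\cL$ maps $L^2$ boundedly into $L^\infty$, $\mathcal A$ is uniformly invertible on $L^2\cap L^\infty$ as well. Following Combes and Thomas \cite{CT}, we note that conjugation by $\Theta^{1/2}$ changes $\cL$ by an operator of norm $O(\eps)$, again by Schur's test. So for small $\eps$, both $\cL$ and $\mathcal A^{-1}$ are uniformly bounded on $L^2(\Theta)$.

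We have $\cL\bar F=\bar w-\Pi$, where $\Pi=\sum_{j\ne l}P_jF_l$ is supported in the cores and is $O(T_j^2)$ on the $j$-th core. The equation for $\phi$ is
\[
\mathcal A\phi=\cL\big(N(\bar w)-\bar F\big)-\Pi+\cL\big(N(\bar w+\phi)-N(\bar w)-N'(\bar w)\phi\big).
\]
Here $|N(\bar w)-\bar F|\lesssim\Sigma^{s-2}S$. Since $s>3$, the last bracket is $O(\phi^2)$, and its derivative with respect to $\phi$ is $O(|\phi|)$. Lemma \ref{overlap} and the contraction principle give existence, uniqueness and \eqref{phi}. Differentiability follows from the implicit function theorem.

By \eqref{dE}, the derivative of $\Psi$ with respect to $(\xi_l,m_l)$ is $\sum_i\bc_{l,i}\int\dot Z_{l,i}f$. On the $l$-th core, $N(w_a)=F_l+O(T^{1/2})$. So Lemma \ref{profiles}(c) gives $|\nabla\Psi|\asymp|\bc|$.
\end{proof}

Below, a tangent vector $X_l$ at $\xi_l$ acts by moving the $l$-th bubble while all profiles are kept fixed.

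\begin{Prop}\label{expansion}
We have
\begin{equation}\label{C0}
\Psi=\sum_l\psi(m_l)+R-A+O(T^{1+\sigma}).
\end{equation}
For every weight and all tangent vectors $X_l$ at $\xi_l$ with $|X_l|\le1$,
\begin{equation}\label{C1}
\sum_l\Theta_l\,|X_l(\Psi-R+A)|\lesssim\cR_\Theta .
\end{equation}
\end{Prop}

\begin{proof}
Write $w=w_a$, $F=N(w)$ and $E=F-\bar F$. At a given point, let $j$ be an index for which $\wt\Gamma_j$ is largest. Then $|w-W_j|\lesssim S+|\phi|$. Taylor expansion at $W_j$ gives
\begin{gather}
|E|\lesssim(\Sigma+|\phi|)^{s-2}(S+|\phi|),\label{E}\\
E^2+\Big|H(w)-\sum_l\big(H(W_l)+F_l(w-W_l)\big)\Big|\lesssim\Sigma^{s-2}S^2+\phi^2 .\notag
\end{gather}
The last expression has integral $O(T^{1+\sigma})$. Since $\cL\bar F=\bar w-\Pi$ and $\cL E=\phi+\Pi$,
\[
\langle F,w\rangle=\langle F,\cL F\rangle=\langle\bar F,\bar w+2\phi+\Pi\rangle+O(|E|_2^2).
\]
It follows that
\[
\Psi=\sum_l\psi(m_l)-\tfrac12\sum_{j\ne l}\langle F_l,W_j\rangle+O(T^{1+\sigma}).
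\]
As $\langle F_l,W_j\rangle=\langle F_l,\cK F_j\rangle+O(I_{jl}^2)$ and $R-A=-\sum_{j<l}\langle F_l,\cK F_j\rangle$, we obtain \eqref{C0}.

Now denote $X_l$ by a dot. By Lemma \ref{profiles}(a), $|\dot W_l|\lesssim\Gamma_l$ and $|\dot F_l|\lesssim\Gamma_l^{s-1}$. The energy of a single bubble is translation invariant, so $\langle\dot P_lF_l,F_l\rangle=0$ by \eqref{dE}. Hence
\[
\dot\Psi=\langle\dot P_lF_l,F-F_l\rangle+\tfrac12\langle\dot P_l(F-F_l),F-F_l\rangle .
\]
The last term is $O(T_l^2+\int_{\rm core}\phi^2)$, where the integral is over the $l$-th core. In the first term we use the identities
\[
\dot P_lF_l=(\cK-P_l)\dot F_l-\dot W_l,\qquad (\cK-P_l)(F-F_l)=w-W_l+\sum_{i\ne l}P_iF,\qquad \dot F_l=N'(W_l)\dot W_l .
\]
They give
\[
\langle\dot P_lF_l,F-F_l\rangle=-\sum_{i\ne l}\langle\dot W_l,F_i\rangle-\langle\dot W_l,\Delta_l\rangle+\sum_{i\ne l}\langle\dot F_l,P_iF\rangle,
\]
where $\Delta_l=F-\bar F-N'(W_l)(w-W_l)$. The last sum is $O(T_l^2)$, and
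\[
-\sum_{i\ne l}\langle\dot W_l,F_i\rangle=-\sum_{i\ne l}\langle\cK\dot F_l,F_i\rangle+O(T_l^2)=\dot R-\dot A+O(T_l^2).
\]
With $j$ the dominant index as above,
\begin{align*}
|\Delta_j|&\lesssim(\Sigma+|\phi|)^{s-3}(S+|\phi|)^2,\\
|\Delta_l|&\lesssim(\Sigma+|\phi|)^{s-2}(S+|\phi|)\qquad(l\ne j).
\end{align*}
Therefore
\[
\sum_l\Theta_l\Gamma_l|\Delta_l|\le\Theta\sum_l\wt\Gamma_l|\Delta_l|\lesssim\Theta\big(\Sigma^{s-2}S^2+\phi^2\big).
\]
Now \eqref{C1} follows from Lemma \ref{overlap} and \eqref{phi}.
\end{proof}

\subsection{A virial inequality}
We move the negative bubbles towards the positive one. A repulsive pair then has one moving end, while an attractive pair has two. The next lemma shows that each moving end contributes a logarithmic rate strictly between $1$ and $2$, so that attraction grows faster than repulsion.

\begin{Lem}\label{rates}
Fix $\lambda\in(1,\alpha)$. There is $C_0$ such that for every $l\ge1$ one can choose $X_l$, with $|X_l|\le C_0$, satisfying
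\[
\lambda I_{jl}\le X_lI_{jl}\le(3-\lambda)I_{jl}\qquad\text{for all $j\ne l$ with }d_{0l}+d_{jl}-d_{0j}\ge C_0 .
\]
\end{Lem}

\begin{proof}
Translate so that $\xi_l=o$. For $\omega\in\R$ let $X^\omega=-D_\omega$, and for $\omega=\infty$ let $X^\omega=D_0$. Suppose that $\xi_j$ tends to the boundary point $\omega$, and move the $l$-th bubble by the flow of $X^\omega$.

Multiply $F_l$ and $F_j$ by radial cutoffs at distance $\rho$ from their centers, the cutoff of $F_l$ moving with the bubble. By Lemma \ref{kernel}(b),(c) and \eqref{harnack}, this changes $I_{jl}$ and its derivative by $O(e^{-\sigma\rho})I_{jl}$. On the truncated supports, \eqref{G} and \eqref{DK} show that the logarithmic derivatives along $X^\omega$ of the kernels of $K$ and $K^*$ converge uniformly to $\frac32\pm\gamma$. These numbers lie in $[\alpha,3-\alpha]$. Since $|F_l|$ and $|F_j|$ are positive, the asserted bounds hold with $X_l=X^\omega(o)$ whenever $\xi_j$ lies in a neighborhood $O_\omega$ of $\omega$ in the closed disc $\overline\HH$. This neighborhood does not depend on the profiles.

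Cover the boundary circle by finitely many $O_\omega$. If $C_0$ is large, the set
\[
\{\zeta:\ d(\xi_0,o)+d(o,\zeta)-d(\xi_0,\zeta)\ge C_0\}
\]
is close to the boundary and has small diameter in the disc model, uniformly in $\xi_0$. It is therefore contained in one of these neighborhoods.
\end{proof}

\begin{Prop}\label{virial}
There is $\nu>1$ such that, at every configuration with $T\le\tau_0$, some tangent vector $X$ with $|X|\le C(k)$ satisfies
\[
X\Psi\le2R-2\nu A,\qquad XT>0 .
\]
\end{Prop}

\begin{proof}
Fix $1<\nu<\lambda'<\lambda$ and take $X_l$ from Lemma \ref{rates}, which always applies to $j=0$. For distinct $j,l\ge1$, say that $j$ is \emph{behind} $l$ if $d_{0l}+d_{jl}-d_{0j}<C_0$. In that case:
\begin{itemize}
\item $l$ is not behind $j$, and $d_{0j}-d_{0l}>d_{jl}-C_0$ is large;
\item $I_{0j}\lesssim I_{0l}I_{jl}\le TI_{jl}$, by the comparability stated after \eqref{Gam}.
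\end{itemize}
We give a larger speed to the bubbles which are behind others. For a large constant $d_*$, define
\[
\Theta(x)=\exp\Big(\eps\,\Big|[0,d_0(x)]\cap\bigcup_{l\ge1}[d_{0l}-d_*,d_{0l}]\Big|\Big),
\]
where $|\cdot|$ is Lebesgue measure. This is a weight, $\Theta_0=1$, and $\Theta_l\le\min\{e^{\eps d_{0l}},e^{\eps kd_*}\}$. For small $\tau_0$, we have $\Theta_j\ge e^{\eps d_*}\Theta_l$ whenever $j$ is behind $l$.

Let $b_l=1$ if $l$ is behind some other index, and $b_l=0$ otherwise. Put
\[
\theta_l=1+(T^{\sigma/2}+b_l)\Theta_l\le3\Theta_l,\qquad X=\sum_{l\ge1}\theta_lX_l,\qquad A_l=T_l-I_{0l}.
\]
If neither of $j,l\ge1$ is behind the other, then $XI_{jl}\ge\lambda(\theta_j+\theta_l)I_{jl}$. If $j$ is behind $l$, then $\theta_j\ge e^{\eps d_*}\theta_l/3$ and $|X_lI_{jl}|\le CI_{jl}$. So for large $d_*$,
\[
XI_{jl}\ge(\lambda\theta_j-C\theta_l)I_{jl}\ge\lambda'(\theta_j+\theta_l)I_{jl}.
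\]
Summing, we obtain
\[
XA\ge\lambda'\sum_{l\ge1}\theta_lA_l,\qquad 0<XR\le(3-\lambda)\sum_{l\ge1}\theta_lI_{0l}.
\]
In particular $XT>0$.

By Lemma \ref{kernel}(d), $\sum_{l\ge1}\Theta_lI_{0l}\lesssim T^{1-\sigma/4}$. Moreover $b_lI_{0l}\lesssim TA_l$. Therefore
\begin{align*}
\sum_{l\ge1}\theta_lI_{0l}&\le R+CT^{1+\sigma/4}+CT\sum_{l\ge1}\theta_lA_l,\\
\cR_\Theta\le T^\sigma\sum_{l\ge0}\Theta_lT_l&\le T^{\sigma/2}\sum_{l\ge1}\theta_lA_l+CT^{1+\sigma/4}.
\end{align*}
Using \eqref{C1} and $\sum_{l\ge1}\theta_lA_l\ge2A$, we arrive at
\[
X\Psi\le(3-\lambda)R-2(\lambda'-CT^{\sigma/2})A+CT^{\sigma/4}(R+A).
\]
Since $3-\lambda<2$ and $\lambda'>\nu$, this proves the claim for small $\tau_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first find solutions with arbitrarily small interaction. We then show that their number of bubbles must tend to infinity.

\begin{Prop}\label{existence}
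For every sufficiently small $\tau>0$ there are $k\ge1$ and a configuration with
\[
\bc=0,\qquad T\le\tau,\qquad\sum_{l=0}^k(\psi(m_l)-M)\le2\tau .
\]
\end{Prop}

\begin{proof}
Let $k$ be large, to be fixed in Step 1. Put $b=(k+1)M$ and
\[
\Omega=\{a:\ T\le\tau,\ \Psi\le b+\tau^2\}.
\]
By \eqref{C0} and Lemma \ref{profiles}(d), on $\Omega$ we have
\begin{equation}\label{Omega}
\sum_l(\psi(m_l)-M)\le2\tau,\qquad R-A\le C\tau^{1+\sigma}.
\end{equation}
So for small $\tau$, independently of $k$, no $m_l$ belongs to $\partial Y$. Furthermore, Proposition \ref{virial} gives
\begin{equation}\label{exit}
X\Psi\le(1+\nu)(R-A)-(\nu-1)T\le-\tfrac14(\nu-1)\tau\qquad\text{on }\Omega\cap\{T\ge\tau/2\}.
\end{equation}
For $l\ge1$, let $(d_{0l},\vartheta_l)$ be the geodesic polar coordinates of $\xi_0^{-1}\xi_l$ about $o$.

\smallskip
\emph{Step 1: rings.} Fix $m_*\in\widehat\cG$. Let $\rho>0$, and let $\varphi_1,\dots,\varphi_k>0$ have sum $2\pi$. Consider the configuration with
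\[
\xi_0=o,\qquad m_l=m_*,\qquad d_{0l}=\rho,\qquad \vartheta_l=\varphi_1+\dots+\varphi_{l-1}.
\]
Two points of this circle separated by an angle $\varphi$ are at a distance $d$ with $\sinh(d/2)=\sinh\rho\,\sin(\varphi/2)$. At least $k/2$ of the gaps satisfy $\varphi_l\le4\pi/k$. Hence
\[
A\gtrsim k\min\{1,(ke^{-\rho})^3\},\qquad R\lesssim ke^{-\rho}.
\]
If $T\le\tau$ and $k$ is large, the first inequality yields $ke^{-\rho}\lesssim k^{-1/3}$. By \eqref{C0},
\begin{equation}\label{ring}
\Psi\le b+2R\le b+Cke^{-\rho}\le b+Ck^{-1/3}.
\end{equation}
Fix $k$ so large that all rings with $T\le\tau$ belong to $\Omega$.

\smallskip
\emph{Step 2: the linking set.} Consider configurations, with arbitrary profiles, such that
\begin{equation}\label{Z}
\vartheta_{l+1}-\vartheta_l\equiv\frac{2\pi}k\pmod{2\pi}\quad(1\le l<k),\qquad\min_{l\ge1}d_{0l}=\rho_* .
\end{equation}
The hyperbolic law of cosines gives $d_{jl}\ge d_{0j}+d_{0l}-C(k)$ for distinct $j,l\ge1$. So $I_{jl}\le C(k)I_{0j}I_{0l}$ and $A\le C(k)R^2$. Also $e^{-2\rho_*}\lesssim R\lesssim ke^{-\rho_*}$. By \eqref{C0}, we can fix a large $\rho_*$ and some $\delta>0$ so that \eqref{Z} implies
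\begin{equation}\label{Zbound}
T<\tau/2,\qquad\Psi\ge b+R/2\ge b+2\delta .
\end{equation}
Let $\cZ$ be the set of these configurations. By \eqref{ring}, there is $\rho_+>\rho_*$ such that $\Psi\le b+\delta$ for all rings with $\rho=\rho_+$ and $T\le\tau$.

Let $Q\subset\R^k$ be the bounded open set of parameters $(\rho,\varphi_1,\dots,\varphi_{k-1})$ of rings with $\rho<\rho_+$ and $T<\tau$. It contains $(\rho_*,2\pi/k,\dots,2\pi/k)$. The interaction exceeds $\tau$ whenever two centers are close. Hence at each point of $\partial Q$ either $T=\tau$ or $\Psi\le b+\delta$.

\smallskip
\emph{Step 3: a Palais--Smale sequence.} We claim that $\inf|\nabla\Psi|=0$ on $\Omega'=\Omega\cap\{\Psi\ge b+\delta\}$. Suppose not. Patch together the vectors $-\nabla\Psi/|\nabla\Psi|$ at points where $T<\tau/2$ and the vectors $X$ from \eqref{exit} at points where $T\ge\tau/2$. A partition of unity gives a bounded, locally Lipschitz vector field $\mathcal V$ near $\Omega'$ such that
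\[
\mathcal V\Psi\le-\delta'<0\ \text{ on }\Omega',\qquad\mathcal VT>0\ \text{ on }\Omega'\cap\{T\ge\tau/2\}.
\]
Multiply $\mathcal V$ by a nonnegative, bounded, locally Lipschitz cutoff that vanishes where $T\ge\tau$ or $\Psi\le b+\delta$, and equals $1$ where $T\le\tau/2$ and $\Psi\ge b+2\delta$.

Since $\Omega$ is complete and avoids $\partial Y$, we obtain a semiflow on $\Omega$ defined for all $t\ge0$. It does not increase $\Psi$, it leaves $\{T\ge\tau/2\}$ forward invariant, and it fixes the rings in $\partial Q$. At time $t_0=\tau^2/\delta'+1$, every trajectory satisfies $T\ge\tau/2$ or $\Psi<b+2\delta$. By \eqref{Zbound}, it is then outside $\cZ$.

Lift the angles $\vartheta_l$ continuously to $\R$ along the trajectories starting in $\overline Q$. Evaluating
\[
\Big(\min_{l\ge1}d_{0l}-\rho_*,\ \vartheta_2-\vartheta_1-\frac{2\pi}k,\ \dots,\ \vartheta_k-\vartheta_{k-1}-\frac{2\pi}k\Big)
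\]
at time $t$ defines a homotopy of maps $\overline Q\to\R^k$. Its zeros correspond to points of $\cZ$, so there are none on $\partial Q$. At $t=0$ the map is a translation with its zero in $Q$, and has degree $1$. At $t=t_0$ it has no zero. This contradiction proves the claim.

\smallskip
\emph{Step 4: passage to the limit.} Take $a_n\in\Omega'$ with $\nabla\Psi(a_n)\to0$. Then $\bc\to0$, and $\limsup(\nu A-R)\le0$ by Proposition \ref{virial}. Translate so that $\xi_0=o$. Along a subsequence, all profiles converge, and each $\xi_l$ either converges or leaves every compact set.

Suppose that $\xi_l$ diverges for every $l\ge1$. Then $R\to0$, so $T\to0$ and $\|\phi\|\to0$. Since $\bc\to0$, the limit profiles satisfy $P_{o,y}N(W)=0$, and thus have energy $M$ by Lemma \ref{profiles}(d). Now \eqref{C0} gives $\Psi(a_n)\to b$, which contradicts $\Psi(a_n)\ge b+\delta$.

So the convergent centers, with their limit profiles, form a configuration $a^*$ with at least one negative bubble. It inherits the bounds $T\le\tau$ and $\sum(\psi(m_l)-M)\le2\tau$. By Lemma \ref{kernel}(a), a subsequence of $w_{a_n}$ converges locally uniformly to a function $w^*$. This function solves \eqref{eq}, satisfies $P_lN(w^*)=0$ for each remaining $l$, and differs from the sum of the bubbles of $a^*$ by at most $C\tau^{1/2}$ in the norm $\|\cdot\|$. By the uniqueness in Proposition \ref{reduction}, $w^*=w_{a^*}$. Thus $\bc=0$ at $a^*$.
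\end{proof}

The next result follows from a Pohozaev identity on an annulus separating the positive bubble from a negative one.

\begin{Prop}\label{many}
For each $k\ge1$ there is $\tau_k>0$ such that no configuration with $k$ negative bubbles satisfies both $\bc=0$ and $T\le\tau_k$.
\end{Prop}

\begin{proof}
Suppose that there is a sequence of such configurations with $k$ fixed and $T\to0$. We omit the index of the sequence and allow constants to depend on $k$. Proposition \ref{virial} gives $A\le R$, so $T\le2R$. We may assume that $I_{01}\ge R/k$. Write $w=w_a$ and $F=N(w)$.

Fix a large constant $L$. By \eqref{G} and \eqref{DK}, we can arrange that
\begin{equation}\label{sign}
\begin{aligned}
D_0\log K(x,x')&\ge1&&\text{if }|x|\le1/L,\ |x'|\ge L,\\
D_0\log K(x,x')&\le-1&&\text{if }|x|\ge L,\ |x'|\le1/L .
\end{aligned}
\end{equation}

\smallskip
\emph{Step 1: choice of an annulus.} Translate so that $\xi_0=o$, and let $\xi_1=(z_1,r_1)$ and $h=\max\{1,|z_1|,r_1\}$. Consider the two vertical segments traversed by $(0,\varrho)$ as $\varrho$ increases from $1$ to $h$, and then by $(z_1,\varrho)$ as $\varrho$ decreases from $h$ to $r_1$. Along them, the distance from $o$ equals the accumulated length up to a bounded error. Their total length is $d_{01}+O(1)\ge\frac12\log(1/R)-C$.

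Fix $\frac1{3\alpha}<t_1<t_2<\frac13$. The portion where the accumulated length lies between $t_1\log(1/R)$ and $t_2\log(1/R)$ has length tending to infinity. So one of the two segments contains, within this portion and far from its own endpoints, $k+2$ points $\zeta=(\omega,\varrho)$ whose annuli
\[
\{\varrho/(2L)\le|x-\omega|\le2L\varrho\}
\]
are disjoint. Each of these annuli separates $\xi_0$ from $\xi_1$, and one of them contains no $\xi_l$. For the corresponding $\zeta$, the distance $\ell=d(\xi_0,\zeta)$ satisfies
\begin{equation}\label{ell}
Re^{3\ell}\to0,\qquad e^{-3\alpha\ell}=o(R).
\end{equation}

Translate again so that $\zeta=o$. Let $U_l$ be the one of the two \emph{sides} $\{|x|<1/L\}$, $\{|x|>L\}$ that contains $\xi_l$. Then $U_0\ne U_1$, and $B(\xi_l,\log2)\subset U_l$. The formula for $d$ shows that
\[
d(x,\xi_l)=d(x,\zeta)+d(\zeta,\xi_l)+O(1)\qquad\text{for }x\notin U_l .
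\]
For $l\ge1$, \eqref{Gam} gives $\Gamma(\xi_0,\zeta)\Gamma(\zeta,\xi_l)\lesssim R$, and likewise with the arguments reversed. Thus
\[
\Gamma(\zeta,\xi_l)\lesssim Re^{3\ell}\,\Gamma(\zeta,\xi_0),\qquad\Gamma(\xi_l,\zeta)\lesssim Re^{3\ell}\,\Gamma(\xi_0,\zeta).
\]
Together with \eqref{ell} and $s>3$, these relations imply
\begin{align}
\int_{\HH\setminus U_l}\Gamma_l^s&\lesssim e^{-3\alpha\ell}=o(R)&&\text{for all }l\ge0,\label{far}\\
I_{jl}&\lesssim R^2e^{3\ell}=o(R)&&\text{if }j,l\ge1\text{ and }U_j\ne U_l .\label{cut}
\end{align}

\smallskip
\emph{Step 2: the Pohozaev identity.} Let $\chi=\chi(|x|)$ be smooth, equal to $1$ for $|x|\le1/L$ and to $0$ for $|x|\ge L$. Define
\begin{gather*}
\mathcal C(x,x')=(\chi(x)-\chi(x'))\,D_0K(x,x'),\\
\cB\big((g,f),(\tilde g,\tilde f)\big)=\iint\mathcal C(x,x')\big(g(x)\tilde f(x')+\tilde g(x)f(x')\big).
\end{gather*}
By \eqref{G} and \eqref{DK}, $|D_0\log K|\lesssim1+|x|/|x-x'|$. Also $|\chi(x)-\chi(x')|\lesssim\min\{1,|x-x'|/|x|\}$. Hence $|\mathcal C|\lesssim K$. The kernel $\mathcal C$ vanishes when $x$ and $x'$ are on the same side. By \eqref{sign}, $\mathcal C\ge K$ when they are on opposite sides.

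The field $D_0$ preserves area, so $\int\chi FD_0w=-\int(D_0\chi)H(w)$. Insert $w=\cK F$ and use that the derivatives of $K$ along $D_0$ in its two variables add up to zero. This gives
\[
\cB(F,F)=-2\int(D_0\chi)H(w).
\]
All integrals here converge absolutely, and the integration by parts is legitimate. Indeed, $w\in\cX$ by Lemma \ref{ground}, $|\nabla w|\le C(w)\Gamma_o$ by \eqref{G} and the proof of Lemma \ref{kernel}(c), and the hyperbolic length of $D_0$ is $O(e^{d(\cdot,o)})$; so Lemma \ref{kernel}(b) applies. The function $D_0\chi$ vanishes on both sides. Therefore \eqref{far} and \eqref{phi} yield
\begin{equation}\label{poh}
\cB(F,F)=o(R).
\end{equation}

\smallskip
\emph{Step 3: the leading term.} For the rest of the proof take $\eps=0$ in the definitions of $\Sigma$ and $S$. This can only decrease them, and \eqref{E} remains valid. Put
\[
F_l^\circ=F_l1_{U_l},\qquad E^\circ=F-\sum_lF_l^\circ,\qquad S'=S+\sum_l\Gamma_l1_{\HH\setminus U_l}.
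\]
At each point, either $\Gamma_l\le S$ or $\Sigma\le(k+1)\Gamma_l$. Thus Lemma \ref{overlap}, \eqref{phi} and \eqref{far} show that
\[
\int(\Sigma^{s-2}S'^2+\phi^2)=o(R).
\]
By \eqref{E}, $|E^\circ|\lesssim(\Sigma+|\phi|)^{s-2}(S'+|\phi|)$. Since $\mathcal C$ vanishes on $U_l\times U_l$ and $\cK|F_l|\lesssim\Gamma_l$, we obtain
\[
|\cB(E^\circ,E^\circ)|+\sum_l|\cB(F_l^\circ,E^\circ)|\lesssim\int\big(|E^\circ|^2+|E^\circ|S'\big)=o(R).
\]
It remains to examine the terms $\cB(F_j^\circ,F_l^\circ)$. They vanish if $U_j=U_l$. If $U_j\ne U_l$ and $j,l\ge1$, they are $o(R)$ by \eqref{cut}. For $j=0$ and $l\ge1$ they are nonpositive, because $F_0>0>F_l$. Finally, integration over the balls of radius $\log2$ about $\xi_0$ and $\xi_1$ gives $\cB(F_0^\circ,F_1^\circ)\le-cI_{01}\le-cR/k$. Hence $\cB(F,F)\le-c'R+o(R)$ with $c'>0$, in contradiction with \eqref{poh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
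The statement about $c_{\rm az}=2\pi M$ was proved in Lemma \ref{ground}. Apply Proposition \ref{existence} with $\tau=1/n$ for large $n$. We obtain solutions $w_n$ of \eqref{eq} with $k_n\ge1$ negative bubbles. By Proposition \ref{many}, $k_n\to\infty$. By \eqref{C0}, whose constant does not depend on the number of bubbles,
\[
\cE(w_n)=(k_n+1)M+O(1/n).
\]
By \eqref{phi}, both components of $w_n$ are positive at $\xi_0$ and negative at $\xi_1$.

Define $(\bu_n,\bv_n)$ by \eqref{ansatz}. This is a solution of \eqref{system} with energy $2\pi\cE(w_n)$. Since $w_n\in\cX$, we have
\[
|\bu_n(\mathbf x)|+|\bv_n(\mathbf x)|\le C_n\,r\,(1+|\mathbf x|)^{-3}.
\]
These bounded fields satisfy $-\Delta\bu_n=|\bv_n|^{q-2}\bv_n$ and $-\Delta\bv_n=|\bu_n|^{p-2}\bu_n$ in $\R^3$, so they are of class $C^2$ by elliptic regularity. Euclidean motions, dilations and the change of sign preserve the energy. A subsequence with strictly increasing energies therefore consists of pairwise inequivalent solutions.
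\end{proof}

\end{document}
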